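# Directed hyperbolicity is a quasi-isometry invariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that hyperbolicity in the sense of Gray and Kambites is a quasi-isometry invariant of arbitrary digraphs and geodesic semimetric spaces, and that it pulls back under quasi-isometric embeddings. This removes both boundedness hypotheses from a theorem of Hamann. It follows that hyperbolicity of a finitely generated semigroup does not depend on the finite generating set, which answers a question of Gray and Kambites. We also show that left cancellative hyperbolic monoids have linear Dehn function and linear-time word problem.

## 1. Introduction

### Previous results

Gray and Kambites [3] introduced a thin-triangle condition for digraphs, which they call strong hyperbolicity and we call hyperbolicity. They asked whether a monoid that is hyperbolic for one finite generating set is hyperbolic for all of them [3, Section 4]. They also proved that left cancellative hyperbolic monoids are finitely presented, with polynomial Dehn function and word problem in NP.

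To my knowledge, the best result on their question is due to Hamann [4]. He imposes two conditions, for some finite-valued function $f$:

- **(B1)** if $d(x,y),d(x,z)\le\rho$ and $d(y,z)<\infty$, then $d(y,z)\le f(\rho)$;
- **(B2)** if $d(y,x),d(z,x)\le\rho$ and $d(y,z)<\infty$, then $d(y,z)\le f(\rho)$.

Assuming both, he shows that hyperbolicity implies exponential divergence of geodesics and geodesic stability, and that it is preserved by quasi-isometries [4, Proposition 5.1, Corollary 6.3, Proposition 7.2]. He deduces independence of the generating set for right cancellative semigroups [4, Proposition 8.1]. The later papers [5, 6] retain these hypotheses.

The hypotheses are restrictive. In an infinite finitely generated semigroup with zero, a single in-ball contains every element, while finite distances are unbounded. So (B2) fails for all such semigroups. These include the polycyclic monoids, which are hyperbolic [3].

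### New results

**Theorem A.** *Let each of $X$ and $Y$ be a digraph or a geodesic semimetric space. If $X$ is $\delta$-hyperbolic and there is an $(\alpha,\beta)$-quasi-isometric embedding $Y\to X$, then $Y$ is $\delta'$-hyperbolic, where $\delta'$ depends only on $\delta,\alpha,\beta$. In particular, hyperbolicity is a quasi-isometry invariant.*

**Corollary B.** *If a semigroup or monoid is hyperbolic with respect to one finite generating set, then it is hyperbolic with respect to every finite generating set.*

**Theorem C.** *Every hyperbolic digraph or geodesic semimetric space satisfies geodesic stability, and its geodesics diverge exponentially.*

**Theorem D.** *Let $S$ be a finitely generated left cancellative hyperbolic monoid. Then $S$ has a finite presentation in which any two words $u,v$ representing the same element are connected by at most $|u|+|v|$ applications of relations. The word problem of $S$ is solvable in deterministic linear time on a random access machine.*

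Finally, Proposition 6.2 shows that exponential divergence is not a quasi-isometry invariant of digraphs, which answers [4, Problem 7.3] negatively.

### Method

Without (B1) and (B2), a bound on $d(x,y)$ gives no bound on $d(y,x)$, even when the latter is finite. We avoid reversing distances by using an *ordered* notion of closeness, in which a point must be reached from an earlier point of a path and must reach a later one. Lemma 3.1 shows that thin triangles force this kind of closeness.

We can then adapt the classical bisection and extremal-distance proof of the Morse lemma [1, III.H.1.6–1.7]. Hamann also uses bisection, and under (B1) and (B2) he proves an unordered form of our Lemma 3.4 [4, Lemma 3.4].

## 2. Definitions

A *semimetric* on $X$ is a map $d:X\times X\to[0,\infty]$ that satisfies the triangle inequality and vanishes exactly on the diagonal. For $U\subseteq X$, put
$$B^+_\rho(U)=\{x:d(u,x)\le\rho\text{ for some }u\in U\},$$
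$$B^-_\rho(U)=\{x:d(x,u)\le\rho\text{ for some }u\in U\}.$$

To treat digraphs and geodesic spaces together, let $\mathbb T$ be $\mathbb Z$ or $\mathbb R$. All path parameters lie in $\mathbb T$. A *path* of length $|P|$ is a map $P:[0,|P|]\cap\mathbb T\to X$ with $d(P(s),P(t))\le t-s$ for $s\le t$. It is a *geodesic* if equality always holds.

The space is *geodesic* if there is a geodesic from $x$ to $y$ whenever $d(x,y)<\infty$. For $\mathbb T=\mathbb Z$ these spaces are the vertex sets of digraphs, as in [3]. For $\mathbb T=\mathbb R$ they are the geodesic semimetric spaces of [4], with geodesics parametrised by length.

We write $P[s,t]$ for a subpath. We set $P(t)=P(0)$ for $t<0$ and $P(t)=P(|P|)$ for $t>|P|$.

A *triangle* $(p,q,r)$ consists of geodesics $p$ from $x$ to $y$, $q$ from $y$ to $z$, and $r$ from $x$ to $z$. For a side $P$, let $P^\iota$ be the other side at its initial corner and $P^\tau$ the other side at its terminal corner. The triangle is *$\delta$-thin* if $P\subseteq B^+_\delta(P^\iota)\cup B^-_\delta(P^\tau)$ for each side. Explicitly,
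$$p\subseteq B^+_\delta(r)\cup B^-_\delta(q),\qquad q\subseteq B^+_\delta(p)\cup B^-_\delta(r),\qquad r\subseteq B^+_\delta(p)\cup B^-_\delta(q).$$
A geodesic space is *$\delta$-hyperbolic* if all its triangles are $\delta$-thin. This property is preserved on replacing $d(x,y)$ by $d(y,x)$, so every statement below has a *dual*.

For $\alpha\ge1$ and $\beta\ge0$, a map $f:Y\to X$ is an *$(\alpha,\beta)$-quasi-isometric embedding* if
$$\alpha^{-1}d(y,y')-\beta\le d(f(y),f(y'))\le\alpha\,d(y,y')+\beta\qquad(y,y'\in Y).$$
It is a *quasi-isometry* if, in addition, each $x\in X$ has a $y\in Y$ with $d(x,f(y)),d(f(y),x)\le\beta$. Being quasi-isometric is an equivalence relation [2, Proposition 1].

**Standing assumption.** From now on $X$ is $\delta$-hyperbolic. Enlarging $\delta$, we take it to be a positive integer. Put
$$k=10\delta,\qquad K=50\delta.$$

**Remark 2.1.** Hamann also requires cyclically oriented triangles to be thin. This changes only the constant [4, Proposition 3.1]. We include the argument because we need its first step.

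Let $Q$ be a geodesic from $y$ to $z$, and $T$ a geodesic from $z$ to $y$. The triangle $(Q,T,\text{trivial path at }y)$ gives $T\subseteq B^+_\delta(Q)\cup B^-_\delta(y)$. So $B^+_\delta(Q)$ contains $T(0)$ and every $T(t)$ with $t<|T|-\delta$. This and its dual give
$$T\subseteq B^+_{3\delta}(Q)\cap B^-_{3\delta}(Q).\tag{1}$$
Now let $P,Q,R$ be geodesics running $x\to y\to z\to x$. The triangle $(R,P,T)$ and (1) give $R\subseteq B^+_{4\delta}(Q)\cup B^-_\delta(P)$, and likewise for the other two sides.

**Lemma 2.2.** *Suppose a path $P\subseteq U\cup V$ starts in $U$ and ends in $V$. Then there are parameters $t\le t'\le t+1$ with $P(t)\in U$ and $P(t')\in V$.*

*Proof.* In the set $\{0,1,\dots,\lfloor|P|\rfloor,|P|\}$, take the largest $t$ with $P(t)\in U$. Let $t'$ be the next element, or $t'=t$ if $t=|P|$. ∎

## 3. Triangles and polygons

The first lemma is the key step. A single short connection in one direction between two geodesics from a common point forces synchronous connections in both directions at earlier times.

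**Lemma 3.1.** *Let $P,R$ be geodesics starting at the same point. Suppose $0\le t\le|R|$ and $R(t)\in B^+_\delta(P)$. Then:*

*(a) $d(P(i-k),R(i))\le2k$ for $0\le i\le t$;*

*(b) $i+k\le|P|$ and $d(R(i),P(i+k))\le2k$ for $0\le i\le t-2k$.*

*Proof.* Choose a geodesic $F$ of length at most $\delta$ from some $P(s)$ to $R(t)$. The triangle $(P[0,s],F,R[0,t])$ gives
$$P[0,s]\subseteq B^+_\delta(R[0,t])\cup B^-_\delta(F).$$
By Lemma 2.2 there is $u\in[0,s]$ with
$$P(u)\in B^+_\delta(R[0,t]),\qquad d(P(u),R(t))\le1+2\delta\le3\delta.\tag{2}$$
Measuring distances from the common starting point, we obtain
$$t-3\delta\le u\le t+\delta.\tag{3}$$

(a) If $i\le k$, then $P(i-k)=R(0)$ and the claim is clear. Otherwise put $m=i-3\delta$, so that $0\le m\le u$. Let $Q$ be a geodesic from $P(m)$ to $R(t)$. By (2) and (3),
$$|Q|\le u-m+3\delta\le t-m+4\delta.$$
Apply Lemma 2.2 to the side $R[0,t]$ of the triangle $(P[0,m],Q,R[0,t])$. We obtain $a\in[0,m]$ and $j\in[0,t]$ with
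$$d(P(a),R(j))\le\delta,\qquad t-j\le1+\delta+|Q|\le t-m+6\delta.$$
Hence $m-6\delta\le j\le a+\delta\le m+\delta$. In particular $j\le i$, $a\ge m-7\delta=i-k$, and $a-j\le6\delta$. Travelling via $P(a)$ and $R(j)$ gives
$$d(P(i-k),R(i))\le(a-i+k)+\delta+(i-j)\le k+7\delta\le2k.$$

(b) By (2), we may apply (a) with $P$ and $R$ interchanged and with $u$ in place of $t$. Thus $d(R(j-k),P(j))\le2k$ for $0\le j\le u$. Take $j=i+k$, which is at most $t-k\le u\le|P|$. ∎

**Lemma 3.2 (ordered thinness).** *Let $P$ be a side of a triangle and let $s\le s'$. Then $P(s)\in B^+_K(P^\iota)$ or $P(s')\in B^-_K(P^\tau)$.*

*Proof.* Let the triangle be $(p,q,r)$. If $P$ is $p$ or $r$, then $P$ and $P^\iota$ start at the same point. If $P(s')\notin B^-_\delta(P^\tau)$, then $P(s')\in B^+_\delta(P^\iota)$, and Lemma 3.1(a) gives $P(s)\in B^+_{2k}(P^\iota)$. The case $P=q$ is dual to the case $P=p$. ∎

**Definition 3.3.** Let each of $\xi,\zeta$ be a path or a finite sequence in $X$. Write $\xi\prec_C\zeta$ if, for all parameters $s\le s'$ of $\xi$, there are parameters $u\le u'$ of $\zeta$ with
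$$d(\zeta(u),\xi(s))\le C,\qquad d(\xi(s'),\zeta(u'))\le C.$$

Three properties follow directly from the definition.

- If $\xi\prec_C\zeta$, then $\xi\subseteq B^+_C(\zeta)\cap B^-_C(\zeta)$.
- If $\xi\prec_C\zeta\prec_{C'}\eta$, then $\xi\prec_{C+C'}\eta$.
- If $\xi_1\prec_C\zeta_1$ and $\xi_2\prec_C\zeta_2$, then $\xi_1\xi_2\prec_C\zeta_1\zeta_2$ whenever these concatenations are defined.

**Lemma 3.4.** *Every triangle $(p,q,r)$ satisfies $r\prec_K pq$.*

*Proof.* By Lemma 2.2 there are $t\le t'\le t+1$ with $r(t)\in B^+_\delta(p)$ and $r(t')\in B^-_\delta(q)$. Put $\Delta=|q|-|r|$. For $i\in[0,|r|]$, Lemma 3.1 and its dual give
$$\begin{aligned}
d(p(i-k),r(i))&\le2k&&\text{if }i\le t,\\
d(r(i),p(i+k))&\le2k&&\text{if }i\le t-2k,\\
d(r(i),q(i+\Delta+k))&\le2k&&\text{if }i\ge t',\\
d(q(i+\Delta-k),r(i))&\le2k&&\text{if }i\ge t'+2k.
\end{aligned}$$
Given $i\le j$ in $[0,|r|]$, define positions on $pq$ by
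$$u=\begin{cases}p(\min(i,t)-k)&\text{if }i<t'+2k,\\ q(i+\Delta-k)&\text{otherwise,}\end{cases}$$
$$v=\begin{cases}p(j+k)&\text{if }j\le t-2k,\\ q(\max(j,t')+\Delta+k)&\text{otherwise.}\end{cases}$$
Then $d(u,r(i))$ and $d(r(j),v)$ are at most $4k+1\le K$.

It remains to check that $u$ is no later than $v$. If both were chosen on the same side, this follows by comparing parameters. It is clear if $u$ was chosen on $p$ and $v$ on $q$. The remaining case would require $t'+2k\le i\le j\le t-2k$, which is impossible. ∎

**Lemma 3.5.** *Let $h\ge1$ be an integer and let $\eta$ be a concatenation of at most $2^h$ geodesics. If $r$ is a geodesic from the start of $\eta$ to its end, then $r\prec_{hK}\eta$.*

*Proof.* Adding trivial geodesics, assume there are exactly $2^h$ pieces. The case $h=1$ is Lemma 3.4. For $h>1$, write $\eta=\eta_1\eta_2$ with $2^{h-1}$ pieces in each factor. Let $p,q$ be geodesics from the start to the end of $\eta_1,\eta_2$ respectively. Lemma 3.4 and induction give $r\prec_Kpq\prec_{(h-1)K}\eta$. ∎

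## 4. An ordered Morse lemma

For an integer $\lambda\ge1$, a *$\lambda$-chain* is a sequence $(x_0,\dots,x_n)$ with
$$d(x_i,x_{i+1})\le\lambda\quad(i<n),\qquad j-i\le\lambda\bigl(d(x_i,x_j)+1\bigr)\quad(i\le j).$$
No condition is imposed on backward distances. Put
$$M(\delta,\lambda)=\left\lceil36\lambda^2\bigl(\lambda+K\log_2(100K\lambda^3)\bigr)\right\rceil.$$

**Theorem 4.1.** *Let $\gamma=(x_0,\dots,x_n)$ be a $\lambda$-chain, let $r$ be a geodesic from $x_0$ to $x_n$, and let $M=M(\delta,\lambda)$. Then:*

*(a) $\gamma\prec_Mr$ and $r\prec_M\gamma$;*

*(b) there are $0\le\tau_0\le\dots\le\tau_n=|r|$ with $d(x_i,r(\tau_i))\le M$ for all $i$ and $\tau_{i+1}-\tau_i\le M$ for $i<n$.*

*Proof.* Put $\ell=|r|$. Let $D$ be the least positive integer with the following property:
$$\text{for each }z\text{ on }r\text{ there are }a\le b\text{ with }d(x_a,z)\le D\text{ and }d(z,x_b)\le D.\tag{4}$$
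It exists because (4) holds whenever $D\ge\ell$. Set
$$L=4\lambda D,\qquad E=6\lambda^2D,\qquad N=11\lambda^3D.$$

**Step 1: a monotone correspondence.** For $0\le m\le n$, let $t_m$ be the largest element $t$ of $\{0,1,\dots,\lfloor\ell\rfloor,\ell\}$ with $r(t)\in B^+_D(\{x_0,\dots,x_m\})$. Then $t_0\le\dots\le t_n=\ell$.

There are indices $a_m\le m\le b_m$ with
$$d(x_{a_m},r(t_m))\le D,\qquad d(r(t_m),x_{b_m})\le D+1.$$
Indeed, $a_m$ exists by definition. If $t_m=\ell$, take $b_m=n$. Otherwise apply (4) to $r(t')$, where $t'$ is the next element of the set after $t_m$. Maximality of $t_m$ forces $m<a\le b$, and we take $b_m=b$.

For $0\le m\le m'\le n$, the chain condition now gives
$$m'-m\le b_{m'}-a_m\le\lambda(t_{m'}-t_m+2D+2)\le\lambda(t_{m'}-t_m)+L.\tag{5}$$
Taking $m'=m$ shows that $m-L\le a_m\le b_m\le m+L$.

Extend the notation by setting $x_m=x_0$, $t_m=0$ for $m<0$, and $x_m=x_n$, $t_m=\ell$ for $m>n$. Since $\lambda L+D+1\le E$, we have, for every $m\in\mathbb Z$,
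$$d(x_{m-L},r(t_m))\le E,\qquad d(r(t_m),x_{m+L})\le E.\tag{6}$$
Travelling via $x_{m+L}$ gives
$$0\le t_{m+1}-t_m\le t_{m+2L}-t_m\le2E.\tag{7}$$

For $t\in[0,\ell]$, let $m(t)$ be the least $m\in\{-1,\dots,n-1\}$ with $t\le t_{m+1}$. Then $m(t)$ is nondecreasing in $t$, and $t_{m(t)}\le t\le t_{m(t)+1}$.

**Step 2: bounding $D$.** Let $\rho=K\lceil\log_2(2N+3)\rceil$. We claim that $D\le\rho+\lambda$. Suppose instead that $\rho+\lambda<D$.

Fix $z=r(t)$ and put $m=m(t)$. Define indices $i,j$ and connecting geodesics $\eta^-,\eta^+$ as follows.

- If $m-N\ge0$, put $i=m-N+L$ and let $\eta^-$ run from $r(t_{m-N})$ to $x_i$. Otherwise put $i=0$ and omit $\eta^-$.
- If $m+1+N\le n$, put $j=m+1+N-L$ and let $\eta^+$ run from $x_j$ to $r(t_{m+1+N})$. Otherwise put $j=n$ and omit $\eta^+$.

By (6), the connecting geodesics have length at most $E$. Also $0\le i\le j\le n$ and $j-i\le2N+1$. Join consecutive terms of $x_i,\dots,x_j$ by geodesics to form a path $\eta^0$.

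The path $\eta=\eta^-\eta^0\eta^+$ consists of at most $2N+3$ geodesics. It has the same start and end as a subpath of $r$ containing $z$. By Lemma 3.5 there are positions $u,v$ on $\eta$, with $u$ no later than $v$, such that
$$d(u,z)\le\rho,\qquad d(z,v)\le\rho.$$

If $\eta^-$ is present, (5) gives
$$d(r(t_{m-N}),z)\ge t_m-t_{m-N}\ge\frac{N-L}{\lambda}\ge7\lambda^2D\ge E+D>E+\rho.$$
So $u$ is not on $\eta^-$. Similarly, if $\eta^+$ is present, then
$$d(z,r(t_{m+1+N}))\ge t_{m+1+N}-t_{m+1}>E+\rho,$$
so $v$ is not on $\eta^+$. **Since $u$ is no later than $v$, both lie on $\eta^0$.**

Let $x_a$ be the start of the piece of $\eta^0$ containing $u$, and $x_b$ the end of the piece containing $v$. Then $a\le b$ and $d(x_a,z),d(z,x_b)\le\rho+\lambda$. As $z$ was arbitrary, (4) holds for the smaller positive integer $\rho+\lambda$. This contradiction proves the claim.

Using $2N+3\le25\lambda^3D$ and $\log_2y\le y$, we obtain
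$$\begin{aligned}
D&\le\lambda+K\log_2(50\lambda^3D)\\
&=\lambda+K\log_2(100K\lambda^3)+K\log_2\frac{D}{2K}\\
&\le\lambda+K\log_2(100K\lambda^3)+\frac D2.
\end{aligned}$$
Hence $3E=18\lambda^2D\le M$.

**Step 3: conclusion.** For $0\le i\le j\le n$, (6) gives
$$d(r(t_{i-L}),x_i)\le E,\qquad d(x_j,r(t_{j+L}))\le E.$$
Since $t_{i-L}\le t_{j+L}$, this shows $\gamma\prec_Er$.

For $0\le s\le s'\le\ell$, (6) and (7) give
$$d(x_{m(s)-L},r(s))\le3E,\qquad d(r(s'),x_{m(s')+1+L})\le3E.$$
Since $m(s)\le m(s')$, this shows $r\prec_{3E}\gamma$, which proves (a).

For (b), take $\tau_i=t_{i+L}$ and use (6) and (7). ∎

## 5. Quasi-isometry invariance

Let $P$ be a path and $s$ one of its parameters. List the elements of
$$\{0,|P|\}\cup\bigl((s+\mathbb Z)\cap[0,|P|]\bigr)$$
as $s_0<\dots<s_n$. We call $(P(s_0),\dots,P(s_n))$ the *sample of $P$ through $P(s)$*. Consecutive parameters differ by at most $1$, and $j-i\le s_j-s_i+2$ for $i\le j$.

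**Proof of Theorem A.** Let $f:Y\to X$ be the embedding. Put $\lambda=\lceil\alpha+\alpha\beta+2\rceil$ and $M=M(\delta,\lambda)$. If $(y_i)$ is a sample of a geodesic in $Y$, then
$$d(f(y_i),f(y_{i+1}))\le\alpha+\beta,\qquad j-i\le\alpha\,d(f(y_i),f(y_j))+\alpha\beta+2\quad(i\le j).$$
So $(f(y_i))$ is a $\lambda$-chain.

Take a triangle in $Y$. For each side $P$, choose a geodesic $\widehat P$ in $X$ from the image of its start to the image of its end. These three geodesics form a triangle. By Theorem 4.1(a), each side satisfies
$$\widehat P\subseteq B^+_M(f(P))\cap B^-_M(f(P)).\tag{8}$$

Let $w$ lie on a side $P$. Apply Theorem 4.1(a) to the image of the sample of $P$ through $w$. We obtain $s\le s'$ with
$$d(\widehat P(s),f(w))\le M,\qquad d(f(w),\widehat P(s'))\le M.$$
By Lemma 3.2, either $\widehat P(s)\in B^+_K(\widehat{P^\iota})$ or $\widehat P(s')\in B^-_K(\widehat{P^\tau})$. Applying (8) to $P^\iota$ or $P^\tau$ accordingly gives
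$$f(w)\in B^+_{2M+K}(f(P^\iota))\cup B^-_{2M+K}(f(P^\tau)).$$
Therefore $w\in B^+_{\delta'}(P^\iota)\cup B^-_{\delta'}(P^\tau)$, where $\delta'=\alpha(2M+K+\beta)$. ∎

**Proof of Corollary B.** For a finite generating set $A$ of $S$, the distance $d_A(x,y)$ in the right Cayley digraph is the least length of a possibly empty word $w$ over $A$ with $xw=y$, or $\infty$ if there is none.

Let $A'$ be another finite generating set. Choose $\alpha\ge1$ such that each element of either set is a product of at most $\alpha$ elements of the other. Then $\alpha^{-1}d_A\le d_{A'}\le\alpha d_A$, so Theorem A applies to the identity map. ∎

An *$(\alpha,\beta)$-quasi-geodesic* is a path $P$ with $t-s\le\alpha\,d(P(s),P(t))+\beta$ for $0\le s\le t\le|P|$. The next statement is *geodesic stability* as defined in [4], and is the first half of Theorem C.

**Corollary 5.1.** *If $P,Q$ are $(\alpha,\beta)$-quasi-geodesics with the same start and end, then $P\subseteq B^+_{2M}(Q)\cap B^-_{2M}(Q)$, where $M=M(\delta,\lceil\alpha+\beta+2\rceil)$.*

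*Proof.* Let $\gamma$ be the sample of $P$ through any given point, and let $\gamma'$ be a sample of $Q$. Both are $\lceil\alpha+\beta+2\rceil$-chains. For a geodesic $r$ with the same start and end, Theorem 4.1 gives $\gamma\prec_Mr\prec_M\gamma'$. ∎

## 6. Divergence of geodesics

Following [4], we call $e$ a *divergence function with threshold $C$* if the following holds. (In [4] the threshold is written $e(0)$.)

> Let each of the geodesics $P_1,P_2$ start or end at $o$. Let $w$ be the point of $P_1$ separated from $o$ by a subpath of length $R$, and suppose $w\notin B^-_C(P_2)$. Then, for $\rho>0$, every path from $P_1$ to $P_2$ avoiding $B^+_{R+\rho}(o)\cup B^-_{R+\rho}(o)$ has length greater than $e(\rho)$.

Geodesics *diverge exponentially* if there is an exponentially growing divergence function. They *diverge properly* if there is one tending to infinity. The next proposition completes the proof of Theorem C.

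**Proposition 6.1.** *The function $e(\rho)=2^{\rho/K-3}-2$ is a divergence function for $X$ with threshold $K$.*

*Proof.* Let $\eta$ be a path as in the definition, from $u\in P_1$ to $v\in P_2$. Truncate $P_1$ to its part between $o$ and $u$, and $P_2$ to its part between $o$ and $v$. The point $w$ remains on $P_1$. Let $Q$ be a geodesic from $u$ to $v$. We claim that $Q$ meets $B^+_{R+K}(o)\cup B^-_{R+K}(o)$.

Suppose $P_1$ ends at $o$. Then $P_1,P_2,Q$ form a triangle in some order, and $w\in B^+_\delta(Q)\cup B^-_\delta(P_2)$. The second alternative is excluded, so $Q$ meets $B^-_{R+\delta}(o)$.

Suppose $P_1$ starts at $o$. If $|P_1|\le R+2k$, the point $u$ proves the claim. Otherwise choose a geodesic $T$ from $o$ to $v$ with $T\subseteq B^-_{3\delta}(P_2)$. If $P_2$ starts at $o$, take $T=P_2$; if it ends there, any $T$ works by (1).

If $P_1(R+2k)$ lay in $B^+_\delta(T)$, Lemma 3.1(b) would give $w\in B^-_{2k}(T)\subseteq B^-_K(P_2)$, which is false. The triangle $(P_1,Q,T)$ therefore gives $P_1(R+2k)\in B^-_\delta(Q)$. This proves the claim.

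Now sample $\eta$ through its starting point and join consecutive terms by geodesics. Put $h=\lceil\log_2(|\eta|+2)\rceil$. Lemma 3.5 gives
$$Q\subseteq B^+_{hK+1}(\eta)\cap B^-_{hK+1}(\eta).$$
Since $\eta$ avoids both balls of radius $R+\rho$, the claim implies
$$\rho<K+hK+1<K\bigl(\log_2(|\eta|+2)+3\bigr).$$
Thus $|\eta|>e(\rho)$. ∎

**Proposition 6.2.** *In the monoid $\langle a,b\mid ab=ba,\ b^2=b\rangle$, geodesics diverge exponentially for the generating set $\{a,b,a^2b\}$, but do not diverge properly for $\{a,b\}$.*

*Proof.* The elements are $x_i=a^i$ and $y_i=a^ib$ for $i\ge0$. Define their height by $h(x_i)=h(y_i)=i$.

For $\{a,b\}$, take $o=x_0$, $w=y_0$, and the geodesics
$$P_1=x_0y_0y_1\dots y_n,\qquad P_2=x_0x_1\dots x_ny_n.$$
Here $R=1$, and the distance from $w$ to $P_2$ is $n$. The edge $y_{n-1}y_n$ avoids both balls of radius $n-1$ about $o$. So every divergence function satisfies $e(n-2)<1$ for all large $n$.

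Now use $\{a,b,a^2b\}$. Each edge raises the height by $0$, $1$ or $2$. No edge leads from a $y$-vertex to an $x$-vertex, and the only cycles are loops. If $z'$ is a $y$-vertex and $\Delta=h(z')-h(z)\ge0$, then
$$\Delta/2\le d(z,z')\le(\Delta+3)/2.\tag{9}$$
A path from $z$ to $z'$ with $c$ edges between $x$-vertices has length at least $(\Delta+c)/2$. So a geodesic $P$ from $z$ to $z'$ has $c\le3$, and its first $y$-vertex has height at most $h(z)+5$. If $h(z)\le h(w)\le h(z')$, then $P$ contains a $y$-vertex with height in $[h(w),h(w)+5]$. By (9),
$$h(z)\le h(w)\le h(z')\quad\Longrightarrow\quad w\in B^-_4(P).\tag{10}$$

We show that, for threshold $4$ and $\rho\ge2$, no path $\eta$ as in the definition exists. It follows that $2^\rho-5$ is a divergence function. Suppose $\eta$ runs from $u\in P_1$ to $v\in P_2$.

- *$P_1$ starts and $P_2$ ends at $o$.* Then $o$ and $u\ne o$ lie on a closed path, which is impossible.
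- *$P_1$ ends and $P_2$ starts at $o$.* Then $h(u)\le h(o)\le h(v)$. If $o=x_m$, then $\eta$ has a vertex of height $m$ or $m+1$, and so meets $B^+_2(o)$. If $o=y_m$, it has a vertex of height $m-1$ or $m$, and so meets $B^-_2(o)$.
- *Both start at $o$.* There is a path from $o$ through $w$ to $v$. If $v$ is an $x$-vertex, then $w\in P_2$. Otherwise (10) gives $w\in B^-_4(P_2)$.
- *Both end at $o$.* Then $d(v,o)>d(w,o)+2$. If $o$ is an $x$-vertex, then $w\in P_2$. Otherwise (9) gives $h(v)\le h(w)\le h(o)$, and (10) gives $w\in B^-_4(P_2)$.

Every case is a contradiction. ∎

## 7. Left cancellative monoids

We first prove a directed version of the classical local-to-global principle (compare [1, III.H.1.13]). Call a path *locally geodesic* if all its subpaths of length at most $8k$ are geodesics.

**Lemma 7.1.** *A locally geodesic path $P$ satisfies $d(P(i),P(j))\ge\frac34(j-i)$ for $0\le i\le j\le|P|$.*

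*Proof.* Let $q$ be a geodesic of length $8k$, and let $d(x,q(0))<\infty$. We claim that
$$d(x,q(4k))\ge d(x,q(0))+3k\quad\Longrightarrow\quad d(x,q(8k))\ge d(x,q(4k))+3k.\tag{11}$$
Complete $q$ to a triangle $(p,q,r)$ with initial corner $x$. If $q(2k)\in B^+_\delta(p)$, then $d(x,q(4k))\le|p|+\delta+2k$, contrary to the hypothesis. So $q(2k)\in B^-_\delta(r)$.

The dual of Lemma 3.1(b), with $t=6k$ and $i=4k$, gives $|r|\ge5k$ and $d(r(|r|-5k),q(4k))\le2k$. Hence $d(x,q(4k))\le|r|-3k$, which proves (11).

Now write $j-i=s+4kn$ with $0\le s<4k$ and $n$ an integer. The case $n=0$ is clear. Otherwise put $g_m=d(P(i),P(i+s+4km))$ for $0\le m\le n$. Then $g_0=s$ and $g_1=s+4k$. By (11) and induction, $g_{m+1}\ge g_m+3k$ for all $m<n$. So $g_n\ge s+3kn\ge\frac34(j-i)$. ∎

**Proof of Theorem D.** Let $X$ be a $\delta$-hyperbolic Cayley digraph of $S$ for a finite generating set $A$. Identify a word with the path it labels from $1$. Put $M=M(\delta,2)$, so that $M\ge8k$. Let $\mathcal R$ be the finite set of all relations valid in $S$ whose two sides have length at most $2M$.

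*Counting relations.* It suffices to transform any word $w$ into any geodesic word $v$ for the same element using at most $|w|$ applications of $\mathcal R$.

If $w$ is not locally geodesic, then $w=w_1w_2w_3$, where $|w_2|\le8k$ and $w_1w_2=w_1w_2'$ in $S$ for some shorter word $w_2'$. By left cancellation, the relation $w_2=w_2'$ belongs to $\mathcal R$. As in Dehn's algorithm, repeated shortening produces a locally geodesic word $w'=a_1\cdots a_n$ in at most $|w|-n$ steps. If $n=0$, we are done.

By Lemma 7.1, the vertices $x_i=a_1\cdots a_i$ form a $2$-chain. Theorem 4.1(b) gives a factorisation $v=v_0v_1\cdots v_n$ and words $c_0,\dots,c_n$ such that
$$x_ic_i=v_0\cdots v_i\ \text{ in }S,\qquad |c_i|,|v_i|\le M.$$
Here $|v_0|\le M$ because $v$ is geodesic and $x_0=1$. We may take $c_0=v_0$ and $c_n$ empty.

Cancelling $x_{i-1}$ shows that $a_ic_i=c_{i-1}v_i$ in $S$, so this relation belongs to $\mathcal R$. Applying these relations for $i=n,n-1,\dots,1$ transforms $w'$ into $v$ in $n$ steps. The total is at most $|w|$.

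*The word problem.* The algorithm has three stages, each using a fixed finite table.

First, make each input word locally geodesic. Push its letters onto a stack. Whenever a suffix of the stack of length at most $8k$ has a shorter equivalent, remove that suffix and return the shorter word to the front of the input. Each replacement reduces the total length and has bounded cost, so this takes linear time.

Second, convert each locally geodesic word $a_1\cdots a_n$ to a geodesic word. Consider all choices of words $c_i,v_i$ of length at most $M$ such that $c_0=v_0$, the word $c_n$ is empty, and $a_ic_i=c_{i-1}v_i$ in $S$ for $1\le i\le n$. Each resulting word $v_0\cdots v_n$ represents the given element. By the argument above, every geodesic representative arises in this way. Minimising $\sum|v_i|$ is a shortest-path problem in an acyclic graph with $n+1$ layers of bounded size, so it takes linear time.

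Third, compare the two geodesic words, say $b_1\cdots b_n$ and $b'_1\cdots b'_{n'}$. Reject if $n\ne n'$. Interpret $b_j$ as empty for $j\le0$. The two words represent the same element if and only if there are $g_0,\dots,g_n$ in the finite set $B^+_{2k}(1)$ with
$$g_0=1,\qquad b_{i-k}\,g_i=g_{i-1}\,b_i'\quad(1\le i\le n),\qquad g_n=b_{n-k+1}\cdots b_n.$$
Sufficiency follows by combining these equations. For necessity, Lemma 3.1(a) supplies $g_i\in B^+_{2k}(1)$ with $b_1\cdots b_{i-k}\,g_i=b'_1\cdots b'_i$, and left cancellation gives the equations. Left cancellation also shows that $g_i$, if it exists, is determined by $g_{i-1}$, $b_{i-k}$ and $b_i'$. So the test needs only $n+1$ table look-ups. ∎
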